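\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\one}{{\boldsymbol{1}}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}_p}
\newcommand{\jO}{j^\dagger\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\amix}{A_{\textup{mix}}}
\newcommand{\Omix}{\Omega_{\textup{mix}}}
\newcommand{\acol}{A_{\textup{Col}}}
\newcommand{\Ocol}{\Omega_{\textup{Col}}}
\newcommand{\aloc}{A_{\textup{loc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
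\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Coleman integration in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Coleman's theory~\cite{Col82,CdS88} enlarges the ring of analytic functions on a $p$-adic curve with good reduction until every one-form has a primitive, in such a way that the constants remain the only functions killed by $d$. Besser~\cite{Bes02} rebuilt the theory on unipotent isocrystals, which made it available in any dimension. His main theorem says that the de Rham complex of Coleman functions, with coefficients in a unipotent isocrystal, is exact in degree one. Vologodsky~\cite{Vol03} and Berkovich~\cite{Brk07} constructed theories that do not need good reduction (for curves these are compared in~\cite{KL}). All of this concerns one-forms. Berkovich raises the question of higher degrees for his functions, and we know of no theory of this kind in which a Poincar\'e lemma has been proved there. Finite polynomial cohomology~\cite{Bes00} does attach an integral to a form of any degree, but that integral is a cohomology class rather than a form.

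In this work we settle the question in Besser's setting. We show that his functions do not suffice: in each degree $n\ge2$ there are closed analytic forms with no Coleman primitive, even Zariski locally. We also show that his ring has a canonical enlargement, still functorial and still satisfying the uniqueness principle, for which the Poincar\'e lemma holds in all degrees. Moreover, the coefficients may be any overconvergent $F$-isocrystal defined over a finite field.

To see what is missing, consider a two-form on a surface fibered in curves. One would like to regard it as a one-form on the base with values in the Gauss--Manin connection, and to integrate that. The Gauss--Manin connection is not unipotent, and it has no analytic continuation along Frobenius, because the eigenvalues of Frobenius change from one fiber to the next. However, we do not need to continue every solution. Suppose that an $F$-isocrystal $M$ maps onto the trivial one with a kernel of negative weights. On each residue class there is then exactly one horizontal section of $M$ which lies over $1$ and is fixed by Frobenius. Our functions are the coordinates of these sections, and we call them \emph{mixed Coleman functions}.

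Here are the precise results. Let $T=(X,Y,P)$ be a rigid triple with $X$ smooth and connected. We construct a ring $\amix(T)$ of locally analytic functions on the tube of $X$. It contains Besser's ring $\acol(T)$, it is functorial in $T$, and each of its elements is determined by its restriction to any non-empty open set. The main result, Theorem~\ref{main}, says that for every affine $T$ the sequence
\[
 0\to K\to\amix(T)\xrightarrow{d}\Omix^1(T)\xrightarrow{d}\Omix^2(T)
 \xrightarrow{d}\cdots\xrightarrow{d}\Omix^{\dim X}(T)\to0
\]
is exact, and that the complex with coefficients in any overconvergent $F$-isocrystal defined over a finite field is exact in all positive degrees. There is no need to shrink $X$. In degree one the result holds for every $T$, while in higher degrees affineness cannot be dropped (Remark~\ref{proper}). Theorem~\ref{minimal} characterizes $\amix(T)$ as the smallest Frobenius stable module in which one-forms with pure coefficients can be integrated without creating new constants of integration. The negative result for $\acol(T)$ is Theorem~\ref{failure}. We do not treat bad reduction, and we do not decide whether $\acol$, or Berkovich's sheaf, satisfies the Poincar\'e lemma in the \'etale topology. For $\acol$ we show that this would imply the Tate conjecture for surfaces (Proposition~\ref{tate}).

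The proof has two ingredients. The theory of weights shows that the isocrystals $M$ above are numerous enough to kill all first cohomology. For higher cohomology we prove that every smooth affine variety is a $K(\pi,1)$ for overconvergent $F$-isocrystals (Theorem~\ref{efface}). This is a $p$-adic counterpart of a theorem of Achinger~\cite{Ach17} on finite \'etale coefficients. We follow his plan and use his Bertini theorem, which we transport by means of companions and a theorem of Lazda~\cite{Laz21}. The device of killing cohomology along the fibers of a family of curves comes from Beilinson~\cite{Bei87}, who allows the variety to shrink; his argument was adapted to $p$-adic coefficients in~\cite{AC18b}. Integration of one-forms with values in certain $F$-isocrystals on curves goes back to Coleman~\cite{Col94}, and the use of Frobenius weights to split non-unipotent fundamental groups appears in the work of Pridham~\cite{Pri09}.

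Notation: $K$ is a complete discretely valued field of characteristic $0$, with valuation ring $\vv$ and residue field $\kappa=\overline{\F}_p$. We write $\Qbar$ for the algebraic closure of $\Q_p$ in a fixed algebraic closure of $K$. The letter $X$ always denotes a smooth, connected, separated $\kappa$-scheme of finite type. All isocrystals are overconvergent, $\one$ is the trivial one, and $H^i$ is rigid cohomology.

\section{$F$-isocrystals}\label{sec:isoc}

We collect here what we need about isocrystals and their weights. General references are~\cite{LS07,Ked22a}.

As in~\cite{Bes02}, a \emph{rigid triple} $T=(X,Y,P)$ consists of an open immersion $j$ of $X$ into a proper $\kappa$-scheme $Y$, and a closed immersion of $Y$ into a $p$-adic formal $\vv$-scheme $P$ which is smooth near $X$. An isocrystal $E$ on $X$ is realized on $T$ as a locally free module $E_T$ over $\jO=j^\dagger\mathcal{O}_{]Y[}$ with an integrable connection. For a $\jO$-module $\shF$ we write $\shF(T)$ for its global sections, and $A(T)$, $\Omega^i(T)$ for the overconvergent functions and forms. The residue class $U_x$ of a point $x\in X(\kappa)$ is an open polydisc. The horizontal sections of $E_T$ on $U_x$ form the fiber $\omega_x(E)$, and $\omega_x$ is a faithful exact tensor functor. A coherent submodule of an isocrystal which is stable under the connection is again an isocrystal.

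A triple is \emph{tight} if it is obtained by reduction and completion from an open immersion $\cX\subset\cY$ of $\vv$-schemes, with $\cX$ smooth and $\cY$ proper. It is \emph{affine} if in addition $\cX$ is affine \cite[Definition~5.1]{Bes02}. Every affine $X$ occurs in an affine triple. For affine $T$ the ring $A(T)$ is a Monsky--Washnitzer algebra, and locally free $\jO$-modules correspond to finite projective $A(T)$-modules. The natural map
\begin{equation}\label{edge}
 H^i\bigl((E_T\otimes\Omega^\bullet)(T)\bigr)\to H^i(X,E)
\end{equation}
is bijective when $T$ is affine. For $i=1$ it is injective for any $T$, by the hypercohomology spectral sequence.

A \emph{model} of $X$ consists of a finite extension $K_0\subset K$ of $\Q_p$, with residue field $k=\F_q$, and a $k$-scheme $X_0$ with $X_0\otimes_k\kappa=X$. An \emph{$F$-isocrystal} will always mean an isocrystal $E$ on some model $X_0/K_0$, together with a $K_0$-linear isomorphism $\Phi\colon F^\ast E\to E$, where $F$ is the $q$-power Frobenius. To \emph{enlarge the model} is to extend scalars to a finite extension of $K_0$ inside $K$, replacing $\Phi$ by its $r$th iterate if the residue degree is $r$. Any two models have a common enlargement, and any morphism over $\kappa$ descends to large enough models. We keep the letter $E$ for the extension of scalars to $K$. Thus $H^i(X_0,E)$ is a $K_0$-vector space and $H^i(X,E)$ is a $K$-vector space.

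\begin{definition}
An isocrystal on $X/K$ is \emph{arithmetic} if it is a successive extension of isocrystals that come from $F$-isocrystals.
\end{definition}

In particular, unipotent isocrystals are arithmetic.

For an $F$-isocrystal $E$ the space $H^i(X_0,E)$ is finite dimensional~\cite{Ked06a}, $\Phi$ acts on it bijectively, and its formation commutes with enlarging the model. The symbols $\Hom$ and $\Ext^1$ between $F$-isocrystals refer to the underlying isocrystals. We have $\Ext^1(M,E)=H^1(X_0,M^\vee\otimes E)$, and likewise over $K$ \cite[Proposition~1.3.1]{CLS99}. If the class of an extension is fixed by $\Phi$, then the extension is isomorphic to its Frobenius pullback compatibly with the given structures on $M$ and $E$. It can therefore be made into an extension of $F$-isocrystals.

\begin{lemma}\label{basechange}
For an $F$-isocrystal $E$ we have $H^i(X_0,E)\otimes_{K_0}K\cong H^i(X,E)$.
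\end{lemma}
\begin{proof}
By the \v Cech spectral sequence we may assume that $X_0$ is affine. Choose a smooth affine lift of it. The Monsky--Washnitzer complex of $E$ is the direct limit of a sequence of complexes of $K_0$-Banach spaces $C_m^\bullet$, the sections over a cofinal sequence of affinoid strict neighborhoods. Over $K$ it becomes $\varinjlim C_m^\bullet\hat\otimes K$. As $K_0$ is discretely valued, $K$ has a topological basis $(\xi_\nu)$ over $K_0$, such that each element of $C^i_m\hat\otimes K$ is uniquely of the form
\begin{equation}\label{expansion}
 \sum_\nu c_\nu\xi_\nu,\qquad c_\nu\to0\text{ in }C_m^i.
\end{equation}
Let $H$ be a finite dimensional space of cocycles mapping isomorphically onto $H^i(X_0,E)$. If an element of $H\otimes K$ is exact, then so is each of its components $c_\nu$. This gives injectivity.

For surjectivity fix a large $m$ and let $Z$ be the space of cocycles in $C_m^i$. For $l\ge m$ consider the Banach space
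\[
 W_l=\{(z,b,h)\in Z\times C_l^{i-1}\times H:\ z=db+h\text{ in }C^i_l\}.
\]
The images of the $W_l$ cover $Z$. By Baire's theorem and the open mapping theorem, some $W_l\to Z$ is surjective and open. A family tending to $0$ in $Z$ then lifts to one tending to $0$ in $W_l$. Hence every cocycle \eqref{expansion} is cohomologous to an element of $H\otimes K$.
\end{proof}

If $x\in X_0(\F_{q^r})$, the $r$th iterate of $\Phi$ gives a $K$-linear automorphism $\Phi_x$ of $\omega_x(E)$, whose eigenvalues lie in $\Qbar$. We say that $E$ has \emph{weights $\le w$} if $|\iota\alpha|\le q^{rw/2}$ for all such $x$, all eigenvalues $\alpha$ of $\Phi_x$ and all isomorphisms $\iota\colon\Qbar\to\mathbb{C}$. Weights $\ge w$ are defined in the same way, and $E$ is \emph{pure of weight $w$} if both conditions hold. These notions are insensitive to enlarging the model. They apply also to a $K_0$-vector space with an automorphism, which we identify with the constant $F$-isocrystal that it defines. We will use the following known results.

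\begin{theorem}\label{weights}
\begin{enumerate}
\item\label{w1} Let $E$ be an irreducible $F$-isocrystal with coefficients in $\Qbar$. After multiplying $\Phi$ by a suitable constant, $\det E$ has finite order. In that case $E$ is pure of weight $0$, and for $\ell\ne p$ it has a companion: an irreducible lisse $\overline{\Q}_\ell$-sheaf on $X_0$ with the same characteristic polynomials of Frobenius at closed points.
\item\label{w2} If an $F$-isocrystal $E$ has weights $\ge w$, then $H^i(X_0,E)$ has weights $\ge w+i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part~\ref{w1} is \cite[Lemma~2.4 and Theorem~1.3]{Ked22b}; see also~\cite{AE19}. It rests on Abe's Langlands correspondence~\cite{Abe18}. It shows that for each $\iota$ every $F$-isocrystal is, over $\Qbar$, a successive extension of $\iota$-pure ones. Part~\ref{w2} is then the $p$-adic form of Weil~II \cite{Ked06b,AC18a}, as stated in \cite[\S10]{Ked22a}.
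\end{proof}

The constant in part~\ref{w1} need not belong to $K$. The next lemma gets around this.

\begin{lemma}\label{normalize}
After enlarging the model, any $F$-isocrystal $E$ has a finite filtration by sub-$F$-isocrystals such that the underlying isocrystal of each graded piece admits a Frobenius structure which is pure of weight $0$.
\end{lemma}
\begin{proof}
We may assume that there is a point $x\in X_0(k)$, and then that $E$ is an irreducible $F$-isocrystal. Its endomorphisms commuting with $\Phi$ form a division algebra, with center $L$ say. The extension of coefficients of $E$ to $\Qbar$ is semisimple, and its isotypic components $E_\tau$ are indexed by the $K_0$-embeddings $\tau\colon L\to\Qbar$. By Theorem~\ref{weights} there are constants $c_\tau$ such that $(E_\tau,c_\tau^{-1}\Phi)$ is pure of weight $0$. Let $r$ be the dimension over $L$ of the fiber $x^\ast E$, and let $c\in L^\times$ be the $L$-linear determinant of $\Phi$ on it. Then $|\iota\tau(c)|=|\iota c_\tau|^r$ for all $\iota$ and $\tau$. Over the unramified extension of $K_0$ of degree $r$, the Frobenius structure $c^{-1}\Phi^r$ is therefore pure of weight $0$.
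\end{proof}

\section{Affine varieties}\label{sec:affine}

We call an $F$-isocrystal $E$ \emph{effaceable} if, after enlarging the model, there is an injection of $F$-isocrystals $E\to E'$ which induces zero on $H^i$ for all $i>0$. This section is devoted to the following $K(\pi,1)$ property.

\begin{theorem}\label{efface}
If $X$ is affine, then every $F$-isocrystal on it is effaceable.
\end{theorem}

It is useful to know that the injection can be given a special shape.

\begin{lemma}\label{tensorform}
If $E$ is effaceable, then after enlarging the model there is an injection of $F$-isocrystals $\one\to J$ such that $H^i(X_0,E)\to H^i(X_0,E\otimes J)$ is zero for all $i>0$.
\end{lemma}
\begin{proof}
Let $J$ be the pushout of the injection $E^\vee\otimes E\to E^\vee\otimes E'$ along the evaluation $E^\vee\otimes E\to\one$. The map $E^\vee\otimes E'\to J$ gives a map $E'\to E\otimes J$, whose restriction to $E$ is the one induced by $\one\to J$.
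\end{proof}

The main case of the theorem is that of affine space, which we will fiber in lines. Let $S$ be a smooth, connected, affine $k$-scheme with Monsky--Washnitzer algebra $A$ over $K_0$, and let $\pi\colon S\times\Aff^1\to S$ be the projection. We view an $F$-isocrystal $E$ on $S\times\Aff^1$ as a module over $A\langle t\rangle^\dagger$. Let $R^0(E)$ and $R^1(E)$ be the kernel and cokernel of the relative connection
\begin{equation}\label{relative}
 \nabla_t\colon E\to E\,dt.
\end{equation}
They are $A$-modules with an integrable connection, so they are projective if they are finitely generated. When both are finitely generated they specialize to the cohomology of the fibers over closed points, because \eqref{relative} is a complex of flat $A$-modules. For a point $z\in S$, closed or not, let $\chi(z)$ be the Euler characteristic of $E$ on the fiber over $z$. By the index formula (see \cite[\S4.4]{Ked06b}) it is the rank of $E$ minus the irregularity at infinity on that fiber. We quote four results.

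\begin{theorem}\label{quoted}
\begin{enumerate}
\item\label{q1} \textup{(Kedlaya \cite[\S7]{Ked06a})} After $S$ is replaced by a dense affine open subscheme, the $R^i(E)$ are finitely generated, and their extensions of scalars to the completed fraction field of $A$ are the cohomology groups of the generic fiber.
\item\label{q2} \textup{(Lazda \cite[main theorem of \S3]{Laz21})} If the irregularity at infinity is the same on all fibers, then the $R^i(E)$ are finitely generated over $A$.
\item\label{q3} \textup{(Achinger \cite[Theorem~1.3.1]{Ach17})} Let $\ell\neq p$ and let $\mathcal{G}$ be a locally constant constructible $\F_\ell$-sheaf on $\Aff^{n+1}_\kappa$. After a polynomial change of coordinates, its higher direct images under the projection to $\Aff^n_\kappa$ are locally constant and commute with base change.
\item\label{q4} \textup{(Achinger \cite[Proposition~5.2.1]{Ach17})} An affine scheme of finite type which is \'etale over $\Aff^N_\kappa$ admits a finite \'etale map to $\Aff^N_\kappa$.
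\end{enumerate}
\end{theorem}

On $\Aff^{n+1}=\Aff^n\times\Aff^1$ we use the lift $\sigma$ of Frobenius which raises each coordinate to the $q$th power. Recall that a finite $A$-module $V$ with an integrable connection and a horizontal isomorphism $\sigma^\ast V\to V$ is the same as an $F$-isocrystal \cite[Theorem~8.3.10]{LS07}.

\begin{lemma}\label{coordinates}
Let $E$ be an $F$-isocrystal on $\Aff^{n+1}$. After enlarging the model and changing coordinates, $R^0(E)$ and $R^1(E)$ are $F$-isocrystals on $\Aff^n$.
\end{lemma}
\begin{proof}
Twist each irreducible constituent of $E$ over $\Qbar$ by a constant so that it has a companion. This does not affect Euler characteristics. Let $\cL$ be the direct sum of these companions, and apply Theorem~\ref{quoted}.\ref{q3} to the reduction of a lattice in $\cL$. The change of coordinates so obtained is defined over a finite field, and in the new coordinates $\cL$ has the same Euler characteristic on all closed fibers of $\pi$. An Euler characteristic is determined by the degree of an $L$-function, so it is the same for companions \cite[\S2.1]{Ked22b}. Thus $\chi$ is constant on the closed points of $\Aff^n$.

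Any other point $z$ is the generic point of a smooth, affine, locally closed subscheme $S$. By Theorem~\ref{quoted}.\ref{q1} applied over $S$, we have $\chi(z)=\chi(z')$ for the closed points $z'$ of a dense open subset of $S$. Hence $\chi$ is constant, and the $R^i(E)$ are finitely generated by Theorem~\ref{quoted}.\ref{q2}. Finally, $\Phi$ induces horizontal maps $\sigma^\ast R^i(E)\to R^i(E)$. At the origin these give the action of Frobenius on the cohomology of a fiber, which is bijective. They are therefore isomorphisms.
\end{proof}

\begin{lemma}\label{vertical}
Suppose that $R^0(E)$ and $R^1(E)$ are $F$-isocrystals on $\Aff^n$. Then $E$ embeds in an $F$-isocrystal $E_1$ such that $R^1(E_1)=0$ and $R^0(E_1)$ is an $F$-isocrystal.
\end{lemma}
\begin{proof}
An element of $tE$ killed by $\nabla_t$ is divisible by every power of $t$, hence is zero. Putting $V=E\,dt/\nabla_t(tE)$ we get an exact sequence
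\[
 0\to R^0(E)\to E/tE\to V\to R^1(E)\to0,
\]
compatible with connections and with Frobenius. So $V$ is an $F$-isocrystal on $\Aff^n$.

Let $D$ be the subcomplex of the de Rham complex of $E\otimes\pi^\ast V^\vee$ consisting of the forms whose pullback to $t=0$ vanishes. It is the total complex of
\[
 tE\otimes_AV^\vee\otimes_A\Omega_A^\bullet\xrightarrow{\ \nabla_t\ }
 E\,dt\otimes_AV^\vee\otimes_A\Omega_A^\bullet.
\]
This map is injective, and its cokernel is the de Rham complex of $V\otimes V^\vee$. We obtain a Frobenius equivariant isomorphism $H^1(D)\cong H^0(\Aff^n,V\otimes V^\vee)$. Let $\theta\in D^1$ be a cocycle corresponding to the identity of $V$. Its class in $\Ext^1(\pi^\ast V,E)$ is fixed by Frobenius, so it defines an extension of $F$-isocrystals
\[
 0\to E\to E_1\to\pi^\ast V\to0,\qquad
 \nabla(e,v)=(\nabla e+\theta(v),\nabla v).
\]
Overconvergent series can be integrated with respect to $t$, so $R^0(\pi^\ast V)=V$ and $R^1(\pi^\ast V)=0$. The snake lemma gives
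\[
 0\to R^0(E)\to R^0(E_1)\to V\to R^1(E)\to R^1(E_1)\to0.
\]
The map $V\to R^1(E)$ is induced by the $dt$ component of $\theta$. By the choice of $\theta$ it is the natural surjection, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{efface}]
We first treat affine spaces by induction on the dimension, the case of a point being trivial. Let $E$ be an $F$-isocrystal on $\Aff^{n+1}$. By the last two lemmas we may assume that $R^1(E)=0$ and that $W=R^0(E)$ is an $F$-isocrystal. The de Rham complex of $W$ is then a quasi-isomorphic subcomplex of that of $E$. In other words, the composition
\[
 H^i(\Aff^n,W)\to H^i(\Aff^{n+1},\pi^\ast W)\to H^i(\Aff^{n+1},E)
\]
is bijective. By induction there is an injection $W\to W'$ which is zero on cohomology in positive degrees. Let $E'$ be the pushout of $\pi^\ast W\to\pi^\ast W'$ along $\pi^\ast W\to E$. Then $E\to E'$ is injective. The map $H^i(\Aff^n,W)\to H^i(\Aff^{n+1},E')$ factors through $H^i(\Aff^n,W)\to H^i(\Aff^n,W')$, so it vanishes for $i>0$.

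Now let $X$ be closed in $\Aff^N_\kappa$. As $X$ is affine, its tangent bundle has a complement $\mathcal{N}$ in the trivial bundle of rank $N$. The map $(x,v)\mapsto x+v$, from the total space of $\mathcal{N}$ to $\Aff^N$, is \'etale along the zero section. Choose a function on $\mathcal{N}$ which equals $1$ on the zero section and vanishes where the map is not \'etale, and let $U$ be the affine open set where this function is invertible. We have maps $a\colon X\to U$ and $b\colon U\to X$ with $b\circ a=\mathrm{id}$. By Theorem~\ref{quoted}.\ref{q4} there is a finite \'etale map $f\colon U\to\Aff^N$. Enlarge the model so that all of these descend to it.

Given $E$ on $X_0$, choose $\one\to J$ on $\Aff^N$ as in Lemma~\ref{tensorform} for the $F$-isocrystal $f_\ast b^\ast E$. Since $f_\ast$ preserves cohomology and satisfies the projection formula, the map
\[
 H^i(U_0,b^\ast E)\to H^i(U_0,b^\ast E\otimes f^\ast J)
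\]
is zero for $i>0$. Every class $c\in H^i(X_0,E)$ equals $a^\ast b^\ast c$. It is therefore killed by the injection $E\to E\otimes a^\ast f^\ast J$.
\end{proof}

\section{Mixed Coleman functions}\label{sec:functions}

In this section $T=(X,Y,P)$ is any rigid triple and $\shF$ is a locally free $\jO$-module of finite rank. The space of locally analytic functions with values in $\shF$ is $\aloc(T,\shF)=\prod_{x\in X(\kappa)}\shF(U_x)$.

\begin{definition}
An \emph{augmented $F$-isocrystal} is an $F$-isocrystal $M$ together with a surjection of $F$-isocrystals $\epsilon\colon M\to\one$ whose kernel has weights $\le-1$. Morphisms are required to commute with $\Phi$ and $\epsilon$.
\end{definition}

For such an $M$, no eigenvalue of $\Phi_x$ on $\omega_x(\Ker\epsilon)$ is a root of unity. There is therefore a unique $y_x\in\omega_x(M)$ with
\[
 \epsilon(y_x)=1,\qquad\Phi_x(y_x)=y_x,
\]
and it does not change when $\Phi_x$ is replaced by a power or the model is enlarged. We call $y=(y_x)\in\aloc(T,M_T)$ the \emph{canonical section}. By uniqueness, morphisms preserve canonical sections.

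\begin{definition}
A \emph{mixed Coleman function} with values in $\shF$ is an element of $\aloc(T,\shF)$ of the form $s(y)$, where $y$ is the canonical section of an augmented $F$-isocrystal $M$ on some model and $s\colon M_T\to\shF$ is $\jO$-linear. We denote the set of these by $\amix(T,\shF)$. We put $\amix(T)=\amix(T,\jO)$ and, for an isocrystal $E$,
\[
 \Omix^i(T,E)=\amix(T,E_T\otimes\Omega^i),\qquad\Omix^i(T)=\Omix^i(T,\one).
\]
\end{definition}

\begin{proposition}\label{formal}
The set $\amix(T)$ is an $A(T)$-subalgebra of $\aloc(T)$, and $\amix(T,\shF)$ is a module over it containing $\shF(T)$. The $\Omix^i(T,E)$ form a subcomplex of the locally analytic de Rham complex of $E$. Pullback along a morphism of rigid triples preserves mixed Coleman functions and forms. For affine $T$ we have $\amix(T,\shF)=\amix(T)\otimes_{A(T)}\shF(T)$.
\end{proposition}
\begin{proof}
Taking $M=\one$ gives $\shF(T)$. If $M$ and $M'$ are augmented, on a common model, then so are $M\times_{\one}M'$ and $M\otimes M'$. Their canonical sections are $(y,y')$ and $y\otimes y'$, which gives sums and products. We regard a map $s\colon M_T\to E_T\otimes\Omega^i$ as an $i$-form with values in $M^\vee\otimes E$. As $y$ is horizontal,
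\begin{equation}\label{derivative}
 \nabla(s(y))=(\nabla s)(y).
\end{equation}
If $f\colon T'\to T$ is a morphism, then $f^\ast M$ is augmented on a large enough model, and its canonical section is $f^\ast y$. The last assertion follows by writing $\shF$ as a direct summand of a free module.
\end{proof}

The definition does not visibly tie different residue classes together. The link is provided by the next lemma.

\begin{lemma}\label{generate}
Let $M$ be augmented and let $x\in X_0(k)$. There is an augmented subobject $N\subset M$ such that every map $s\colon N_T\to\shF$ with $s(y_x)=0$ is zero.
\end{lemma}
\begin{proof}
The vector $y_x$ is defined over $K_0$. Let $N$ be the smallest subisocrystal of $M$ on $X_0/K_0$ whose fiber at $x$ contains it. The subisocrystal $\Phi(F^\ast N)$ has the same rank as $N$ and its fiber contains $\Phi_x(y_x)=y_x$, so it equals $N$. Thus $N$ is a sub-$F$-isocrystal. It is augmented, since $\epsilon(y_x)=1$.

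We claim that even over $K$ no proper subisocrystal of $N$ contains $y_x$. Choose an affine open neighborhood $X_0'$ of $x$, a Monsky--Washnitzer algebra $A_0$ for it, and a $K_0$-point lifting $x$. The sections $u$ of $N^\vee$ over $A_0$ with $u(y_x)=0$ form a submodule stable under the connection. Its annihilator is a subisocrystal of $N|_{X_0'}$ containing $y_x$. This extends to a subisocrystal of $N$ by \cite[Proposition~5.3.1]{Ked07}, so it is all of $N|_{X'_0}$. Hence $u(y_x)=0$ implies $u=0$. Now let $u=\sum u_\nu\xi_\nu$ be a section over $K$, written as in \eqref{expansion}, with $u(y_x)=0$. The Taylor coefficients of the $u_\nu(y_x)$ at the chosen point lie in $K_0$, and they are the coordinates in the basis $(\xi_\nu)$ of those of $u(y_x)$. So all $u_\nu(y_x)$ vanish and $u=0$. The claim follows, since a proper subisocrystal has a non-zero annihilator.

Finally suppose that $s(y_x)=0$. By \cite[Lemmas~2.1 and~2.3]{Bes02}, which hold for arbitrary connections, $\Ker s$ contains a coherent submodule which is stable under the connection and has $y_x$ as a section on $U_x$. By the claim this submodule is $N_T$.
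\end{proof}

\begin{corollary}\label{uniqueness}
A mixed Coleman function which vanishes on a non-empty open subset of the tube of $X$ is zero. The only elements of $\amix(T)$ killed by $d$ are the constants.
\end{corollary}
\begin{proof}
If $s(y)$ vanishes on an open set, then it vanishes on some polydisc $U_x$. Enlarge the model so that $x$ is rational, and take $N$ as in the lemma. Then $s$ vanishes on $N_T$, and $y$ is also the canonical section of $N$, so $s(y)=0$. If $df=0$, apply this to $f-c$, where $c$ is the value of $f$ on one residue class.
\end{proof}

We turn to integration. Let $M$ be augmented and let $E$ be pure of weight $0$. Then $M^\vee\otimes E$ has weights $\ge0$, so $H=\Ext^1(M,E)$ has weights $\ge1$ by Theorem~\ref{weights}. The identity of $H$ is a Frobenius invariant element of $H\otimes H^\vee=\Ext^1(M,E\otimes H^\vee)$. It gives an extension of $F$-isocrystals
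\begin{equation}\label{universal}
 0\to E\otimes H^\vee\to M'\to M\to0.
\end{equation}
The essential point is that $E\otimes H^\vee$ has weights $\le-1$, so that $M'$ \emph{is again augmented}. Every extension of $M$ by $E$ is a pushout of \eqref{universal}, and therefore splits after pullback to $M'$.

\begin{proposition}\label{kill}
Let $E$ be an arithmetic isocrystal. Suppose that $i=1$, or that $i\ge1$ and $X$ is affine. Then for every augmented $M$ there is, after enlarging the model, a morphism of augmented $F$-isocrystals $M'\to M$ such that
\[
 H^i(X,M^\vee\otimes E)\to H^i(X,M'^\vee\otimes E)
\]
is zero.
\end{proposition}
\begin{proof}
Suppose that $0\to E_1\to E\to E_2\to0$ is exact and that the assertion holds for $E_1$ and $E_2$. Choose $M'\to M$ for $E_2$ and then $M''\to M'$ for $E_1$. The image of $H^i(X,M^\vee\otimes E)$ in $H^i(X,M'^\vee\otimes E)$ comes from $H^i(X,M'^\vee\otimes E_1)$, so $M''\to M$ works for $E$. By Lemma~\ref{normalize} we may therefore assume that $E$ is an $F$-isocrystal, pure of weight $0$. For $i=1$ we now use \eqref{universal} and Lemma~\ref{basechange}.

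Let $X$ be affine. By Theorem~\ref{efface} and Lemmas~\ref{tensorform} and~\ref{basechange} there is an injection $\one\to J$ such that
\begin{equation}\label{zero}
 H^i(X,M^\vee\otimes E)\to H^i(X,M^\vee\otimes J\otimes E)
\end{equation}
is zero. Dually, $M\otimes J^\vee$ is an extension of $M$ by some $F$-isocrystal $G$. Apply the case $i=1$ to $G$. We get a morphism $M'\to M$ along which this extension splits. As a map of isocrystals over $K$, it then factors through $M\otimes J^\vee\to M$. The map that it induces on $H^i$ thus factors through \eqref{zero}.
\end{proof}

\begin{theorem}\label{main}
Let $E$ be an arithmetic isocrystal on $X$. If $T$ is affine, then the complex
\[
 \Omix^0(T,E)\to\Omix^1(T,E)\to\Omix^2(T,E)\to\cdots
\]
is exact in all positive degrees. In particular, $\Omix^\bullet(T)$ is a resolution of $K$. For an arbitrary rigid triple $T$ the complex is exact in degree one.
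\end{theorem}
\begin{proof}
Let $\eta=s(y)$ be a closed form of degree $i\ge1$, with $s\colon M_T\to E_T\otimes\Omega^i$. By \eqref{derivative} we have $(\nabla s)(y)=0$. Replacing $M$ by the subobject of Lemma~\ref{generate}, which does not change $\eta$, we may assume that $\nabla s=0$. Then $s$ has a class in $H^i(X,M^\vee\otimes E)$. Let $g\colon M'\to M$ be as in Proposition~\ref{kill}, and let $y'$ be the canonical section of $M'$. The class of $s\circ g$ is zero, and \eqref{edge} is injective in the cases considered. So $s\circ g=\nabla u$ for some $u\colon M'_T\to E_T\otimes\Omega^{i-1}$, and
\[
 \nabla(u(y'))=s(g(y'))=s(y)=\eta.
\]
The kernel of $d$ on functions was found in Corollary~\ref{uniqueness}.
\end{proof}

\begin{corollary}
Let $T$ be tight, and put $T_U=(U,Y,P)$ for $U\subset X$ open. The Zariski sheaves associated with $U\mapsto\Omix^i(T_U)$ form a resolution of the constant sheaf $K$.
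\end{corollary}
\begin{proof}
The $U$ for which $T_U$ is affine form a basis of the topology.
\end{proof}

We end the section with a description of $\amix(T)$ that makes no use of canonical sections. Let $T$ be affine, and let $\phi$ be an endomorphism of $T$ lifting $F\otimes\mathrm{id}_\kappa$ for some model. Consider $A(T)$-submodules $B\subset\aloc(T)$ with $1\in B$, $dB\subset B\otimes\Omega^1(T)$ and $\phi^\ast B\subset B$, tensor products being over $A(T)$. Call such a $B$ an \emph{integration module} if for every $F$-isocrystal $E$ which is pure of weight $0$ the following hold:
\begin{enumerate}
\item[(a)] every horizontal element of $B\otimes E(T)$ lies in $E(T)$;
\item[(b)] the complex $B\otimes E(T)\otimes\Omega^\bullet(T)$ is exact in degree one.
\end{enumerate}

\begin{theorem}\label{minimal}
The ring $\amix(T)$ is an integration module, and it is contained in every other one.
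\end{theorem}
\begin{proof}
For the first assertion only (a) remains to be checked. Let $s(y)$ be horizontal, with $s\colon M_T\to E_T$. Replace $M$ by the subobject of Lemma~\ref{generate} for a rational point $x$. Then $s$ is horizontal, so $s\in H\otimes K$ with $H=\Hom(M,E)$. Evaluation at $y_x$ embeds $H$ in the fiber of $E$, compatibly with Frobenius, so $H$ is pure of weight $0$. The canonical map of $F$-isocrystals $M\to E\otimes H^\vee$ thus has a target of weight $0$ and kills $\Ker\epsilon$. Hence $s$ factors through $\epsilon$, and $s(y)\in E(T)$.

Now let $B$ be an integration module. It suffices to show that $y\in B\otimes M(T)$ for each augmented $M$. We filter $\Ker\epsilon$ as in Lemma~\ref{normalize} and use induction on the length of the filtration, starting from $M=\one$. Let $E$ be its first step. Conditions (a) and (b) hold for $E$, as they involve only the underlying isocrystal. By induction the canonical section $\bar y$ of $M/E$ lies in $B\otimes(M/E)(T)$. Lift it to $z\in B\otimes M(T)$. Then $\nabla z$ is a closed element of $B\otimes E(T)\otimes\Omega^1(T)$, and by (b) we may correct $z$ so that $\nabla z=0$.

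After enlarging the model and replacing $\phi$ by a power, $\phi$ lifts the Frobenius of the model. The operator $\Psi=\Phi\circ\phi^\ast$ then acts on $B\otimes M(T)$ and on $B\otimes(M/E)(T)$. It preserves horizontal elements, and it fixes $\bar y$ by the functoriality of canonical sections. By (a) we get $\Psi z-z\in H^0(X,E)$. On this space $\Psi-1$ is invertible, because $E$ has weights $\le-1$ for the Frobenius structure induced from $M$. So we may correct $z$ once more to have $\Psi z=z$. Each $z_x$ is now fixed by $\Phi_x$ and lies over $1$, whence $z=y$.
\end{proof}

\section{Comparison with Besser's theory}\label{sec:comparison}

A Coleman function in the sense of~\cite{Bes02} is given by a unipotent isocrystal $N$ on $X/K$, a map $s\colon N_T\to\shF$, and vectors $v_x\in\omega_x(N)$ which correspond to one another under analytic continuation along Frobenius. By \cite[Proposition~4.12]{Bes02} we may identify it with the locally analytic function $(s(v_x))$. We write $\acol(T,\shF)$ for the space of these functions and $\Ocol^\bullet(T)$ for their de Rham complex.

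To locate them among ours we use the familiar tower of universal unipotent extensions (compare~\cite{AIK15}). Fix a model with a rational point $x$. Start with $M_0=\one$ and apply \eqref{universal} repeatedly with $E=\one$. This gives augmented $F$-isocrystals $M_j$ and exact sequences
\begin{equation}\label{tower}
 0\to M_j^\vee\to M_{j+1}^\vee\to H_j\otimes\one\to0,\qquad H_j=H^1(X_0,M_j^\vee),
\end{equation}
whose connecting maps $H_j\to H^1(X_0,M_j^\vee)$ are bijective.

\begin{proposition}\label{compare}
The space $\acol(T,\shF)$ consists of the functions $s(y)$ with $s\colon(M_j)_T\to\shF$ for some $j$. In particular it is contained in $\amix(T,\shF)$. For affine $T$,
\[
 H^i(\Ocol^\bullet(T))=\varinjlim_j H^i(X_0,M_j^\vee)\otimes_{K_0}K.
\]
\end{proposition}
\begin{proof}
By \cite[Corollary~3.3]{Bes02}, analytic continuation along Frobenius in $M_j$ commutes with $\epsilon$ and with Frobenius. It therefore carries $y_x$ to $y_z$ for every point $z$, and $s(y)$ is a Coleman function.

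For the converse it suffices to find, for a unipotent $N$ and $v_x\in\omega_x(N)$, a map $g\colon M_j\to N$ over $K$ with $g(y_x)=v_x$, since then $g(y_z)=v_z$ for all $z$. Choose $\one\subset N$. By induction on the rank there is such a map $M_j\to N/\one$. The obstruction to lifting it lies in $H_j\otimes K$ and dies on $M_{j+1}$. We lift it there and correct the lift by a multiple of $\epsilon$.

By \eqref{tower}, $\Hom(M_j,\one)$ is spanned by $\epsilon$. A proper subisocrystal of the unipotent $M_j$ is killed by a non-zero map to $\one$, so it cannot contain $y_x$. The subobject in Lemma~\ref{generate} is thus $M_j$ itself, and $s\mapsto s(y)$ is injective. Hence $\Ocol^\bullet(T)$ is the direct limit of the complexes $((M_j^\vee)_T\otimes\Omega^\bullet)(T)$. We conclude by \eqref{edge} and Lemma~\ref{basechange}.
\end{proof}

We can now see why $\acol$ had to be enlarged. The slope of an eigenvalue of $\Phi$ is its valuation, normalized so that $q$ has slope $1$.

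\begin{theorem}\label{failure}
Let $Z$ be a smooth, connected, projective $\kappa$-scheme with $H^1(Z)=0$, and let $T$ be an affine triple with $X$ open in $Z$. Then the part of $H^n(Z)$ of slopes $<1$ injects into $H^n(\Ocol^\bullet(T))$. Consequently, for every $p$ and every $n\ge2$ there is a tight triple of dimension $n$ on which the Coleman de Rham complex of Zariski sheaves fails to be exact in degree $n$ at every point.
\end{theorem}
\begin{proof}
The cohomology of $Z_0$ has slopes $\ge0$, and its cohomology with supports in $Z_0\setminus X_0$ has slopes $\ge1$ by a lemma of Berthelot \cite[Lemma~2.1]{Esn03}. So $H^i(X_0)$ and $H^i(Z_0)$ have the same part of slopes $<1$. In particular all $H^i(X_0)$ have slopes $\ge0$, and $H_0=H^1(X_0)$ has slopes $\ge1$. Since $M_j^\vee$ is a successive extension of the constant $F$-isocrystals $\one,H_0,\dots,H_{j-1}$, induction shows that every $H_j$ has slopes $\ge1$. The same is then true of all the cohomology of $M_j^\vee/\one$. Therefore $H^n(X_0)\to H^n(X_0,M_j^\vee)$ is bijective on the parts of slopes $<1$, and the first assertion follows from Proposition~\ref{compare}.

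For the second, take for $Z$ a smooth ordinary hypersurface of degree $n+2$ in $\mathbb{P}^{n+1}$, which exists by~\cite{Ill90}, and lift it to a hypersurface over $\vv$. We have $H^1(Z)=0$, and the slope $0$ occurs in $H^n(Z)$ because the geometric genus is $1$. A non-zero class of slope $0$ survives on every non-empty affine open set.
\end{proof}

\begin{remark}\label{proper}
The same hypersurface shows that Theorem~\ref{main} fails in degree $n$ without affineness. Let $T$ be the tight triple with $X=Y=Z$. As $Z$ is simply connected, an irreducible lisse sheaf on $Z_0$ has rank one. By Theorem~\ref{weights} an irreducible $F$-isocrystal over $\Qbar$ is then a constant twist of one of rank one and finite order. The latter comes from a character of the fundamental group \cite[\S9]{Ked22a}, so it is constant. As $H^1(Z)=0$, all $F$-isocrystals are constant, and $\Omix^\bullet(T)=\Omega^\bullet(T)$. But $\Omega^{n-1}(T)=0$ and $\Omega^n(T)\ne0$.
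\end{remark}

One may still hope to save the unipotent theory by localizing in the \'etale topology. Our last result shows that, already in degree two, this would prove the crystalline Tate conjecture for surfaces.

\begin{proposition}\label{tate}
Let $Z$ be a smooth, connected, projective surface over $\kappa$, and let $c\in H^2(Z_0)$ satisfy $\Phi c=qc$. Then $c$ is a $K$-linear combination of divisor classes if and only if it vanishes in $H^2(\Ocol^\bullet(T))$ for some affine triple $T$ with $X$ \'etale over $Z$.
\end{proposition}
\begin{proof}
Divisor classes vanish on a dense open set, which gives one direction. For the other, enlarge the model so that $X\to Z$ descends to it. By Proposition~\ref{compare}, the pullback of $c$ is the image under the connecting map of some $b\in H^1(X_0,M_j^\vee/\one)$ with $j\geq 1$. We may take $b$ in the generalized eigenspace of $q$.

By \eqref{tower}, $H_{l+1}$ embeds in $H^1(X_0)\otimes H_l$, so $H_l$ has weights $\ge l+1$. Thus $H^1(X_0,M_j^\vee/M_1^\vee)$ has weights $\ge3$. We may therefore take $b$ in the generalized eigenspace of $q$ in
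\[
 H^1(X_0,M_1^\vee/\one)=H^1(X_0)\otimes H^1(X_0),
\]
where the connecting map is the cup product up to sign. Let $Z'$ be a smooth projective compactification of $X$ which maps to $Z$, and enlarge the model again. As $H^1(Z'_0)$ has weight $1$ and $H^1(X_0)/H^1(Z'_0)$ has weight $2$, we have $b\in H^1(Z'_0)^{\otimes2}$. Frobenius is semisimple on this space, so $\Phi b=qb$. By the $p$-adic form of Tate's theorem on homomorphisms of abelian varieties~\cite{WM71}, $b$ is a combination of divisor classes on $Z'\times Z'$. Its cup product is then a combination of divisor classes on $Z'$. The kernel of $H^2(Z')\to H^2(X)$ is spanned by the boundary divisors. Hence the pullback of $c$ to $Z'$ is a combination of divisor classes, and pushing forward to $Z$ gives the result.
\end{proof}

\end{document}
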